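\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{defi}{Definition}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Oc}{\mathcal O}

\title{A corrected existence theorem for the steady rotating Prandtl equation, with a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dalibard and Paddick stated a global existence theorem for the Prandtl-type equation of western boundary currents. We show that it is false as stated: whatever the coefficients, some admissible inflow profiles have no positive solution. We then give a short proof of a corrected theorem. The solution always exists locally, and it is global exactly when an upper barrier exists, for instance under an explicit bound on the inflow. The proof uses one comparison lemma, scaling and the classical theory of uniformly parabolic equations. It also lowers the constant $2$ in the original hypothesis to $\sqrt[3]{27/4}$.
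\end{abstract}

\section{Introduction}

This article is concerned with the existence of solutions with $v>0$ to the system
\begin{equation}\label{pr}
\left\{\begin{array}{rcl}
\lambda_0\nu(y)(u\p_\xi v+v\p_yv)+\psi-\nu(y)^2\p_\xi^2v&=&\psi^0(y)\\
(u,v)&=&(-\p_y\psi,\p_\xi\psi)\\
v|_{y=0}&=&v_0\\
(u,v,\psi)|_{\xi=0}&=&0\\
\lim_{\xi\to\infty}\psi(\xi,y)&=&\psi^0(y)
\end{array}\right.
\end{equation}
in $\Omega_Y=(0,\infty)\times(0,Y]$. It models an ocean current along a western coast. The constant $\lambda_0>0$ measures inertia, the smooth function $\nu\geq1$ encodes the coastline, and $\psi^0$ is the trace of the interior stream function.

Theorem 1.1 of Dalibard and Paddick \cite{DP} asserts that \eqref{pr} is solvable for every $Y$ if $\lambda_0(\psi^0)'\nu^{-1/3}>2+\eta$, with no restriction on the size of $v_0$. \emph{We cannot prove that statement as written, because it is false} (Theorem \ref{nonexist}). We prove instead a corrected version (Theorem \ref{exist}), by a much shorter argument than that of \cite{DP}.

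\subsection{Previous works on equation \eqref{pr}}

Solutions with separated variables were studied by Ierley and Ruehr \cite{IR}; see also \cite{Ped}. The general problem was treated in \cite{DP} by Ole\u{\i}nik's method for the classical Prandtl equation \cite{OS}. After the von Mises transform, barriers are glued over three zones and iterated in $y$. Maximum principles are then applied to two derivatives of the unknown and to their quotient, and the estimates at the wall are imported from \cite{OS}.

The theorem of \cite{DP} is reproduced in the survey \cite{QDW}, and we know of no other proof and no earlier correction. We refer throughout to the arXiv text of \cite{DP}; we have not seen the version dated 2021 in \cite{QDW}. For the classical equation, Wang and Zhang \cite{WZ} obtained sharp estimates at the wall from barriers and rescaled Schauder estimates, taking Ole\u{\i}nik's bounds as their starting point.

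\subsection{Main results}

We make the following assumptions, in which $\psi_0(\xi)=\int_0^\xi v_0$.
\begin{enumerate}
\item[(H1)] $\psi^0\in\Cc^2([0,Y])$ is positive, and $\lambda_0(\psi^0)'\nu^{-1/3}>\sqrt[3]{27/4}$ on $[0,Y]$.
\end{enumerate}
The last inequality says that $P_y(A)=\nu^2A^3-\lambda_0\nu(\psi^0)'A^2+1$ has two positive roots $a(y)<\bar a(y)$. They are simple, hence of class $\Cc^1$ in $y$.
\begin{enumerate}
\item[(H2)] $v_0\in W^{2,\infty}(0,\infty)$ is positive on $(0,\infty)$, $v_0(0)=0$, $v_0'(0)>0$, $\int_0^\infty v_0=\psi^0(0)$, and
\[
\nu(0)^2v_0''+\psi^0(0)=\Oc(\xi^2)\ \text{ as }\xi\to0,\qquad v_0\sim a(0)(\psi^0(0)-\psi_0)\ \text{ as }\xi\to\infty.
\]
\end{enumerate}
These are the hypotheses of \cite[Theorem 1.1]{DP}, with $2+\eta$ weakened to $\sqrt[3]{27/4}$.

By a \emph{classical solution} we mean a function $v\in\Cc(\overline{\Omega_Y})$, positive for $\xi>0$, with the following properties. Setting $\psi=\int_0^\xi v$, the derivatives $\p_y\psi$, $\p_yv$, $\p_\xi v$, $\p_\xi^2v$ are continuous in $\Omega_Y$, and \eqref{pr} holds pointwise, the value of $u$ at $\xi=0$ being a limit.

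\begin{theo}\label{exist}
Assume (H1) and (H2). Then \eqref{pr} has at most one classical solution with $\p_\xi v$ bounded. For some $Y_*\in(0,Y]$ it has a classical solution in $\Omega_{Y_*}$ with the following properties.
\begin{enumerate}[(a)]
\item Lipschitz bounds: $v$, $\p_\xi v$ and $\p_\xi^2v$ are bounded. The functions $u$ and $\p_yv$ are bounded on $\{\xi\leq R\}\cup\{y\geq1/R\}$ for each $R>0$, and on all of $\Omega_{Y_*}$ if
\begin{equation}\label{tail}
v_0''=\Oc(v_0)\quad\text{as }\xi\to\infty.
\end{equation}
\item At the wall: $\p_\xi v>m$ for $\xi\leq\xi_0$, for some $m,\xi_0>0$.
\item At infinity: $v/(\psi^0-\psi)\to a(y)$ as $\xi\to\infty$, uniformly in $y$.
\end{enumerate}
One can take $Y_*=Y$ if and only if there is an upper barrier in the sense of section \ref{sec:vm}. This is the case if some positive nondecreasing $A\in\Cc^1([0,Y])$ satisfies
\begin{equation}\label{global}
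v_0\leq A(0)\,(\psi^0(0)-\psi_0)\quad\text{and}\quad\lambda_0(\psi^0)'>\nu A+\frac1{\nu A^2}\ \text{ on }[0,Y].
\end{equation}
\end{theo}

\begin{theo}\label{nonexist}
Let $Y,\lambda_0,\nu,\psi^0$ satisfy (H1). There is a smooth $v_0$ satisfying (H2) and \eqref{tail} for which \eqref{pr} has no classical solution in $\Omega_Y$.
\end{theo}

\begin{rmk}\leavevmode
\begin{itemize}
\item If $\nu$ is constant and $A=\nu^{-2/3}$, the second inequality in \eqref{global} reads $\lambda_0(\psi^0)'\nu^{-1/3}>2$. For a straight coast, the hypothesis of \cite{DP} therefore gives global existence when $v_0\leq\nu^{-2/3}(\psi^0(0)-\psi_0)$. For any coast one may take the constant $A=\sup v_0/(\psi^0(0)-\psi_0)$, which is finite by (H2). Thus solutions are global when $\lambda_0(\psi^0)'$ is large, but the threshold depends on $v_0$.

\item The gap in \cite{DP} is in the induction proving Corollary 3.4. To restart the super-solution $\Phi^+_\eps$ at $y=Y_k$, one needs it to dominate the solution in the transition zone $\omega_{III}$. The induction hypothesis gives the refined bound only in zone $III$.

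\item Condition \eqref{tail} is absent from \cite[Theorem 1.1]{DP}, but it follows from the $\Cc^2$ assumption in Proposition 2.1 there. A global bound on $\p_yv$ can fail without it; see the remark in paragraph \ref{ssec:barrier}.
\end{itemize}
\end{rmk}

We keep from \cite{OS,DP} the von Mises transform and the use of positive boundary data as an approximation. From \cite{DP} we also take the observation that the sign of $P_y$ decides whether a quadratic profile is a sub- or super-solution. The simplifications are as follows.
\begin{itemize}
\item The transformed equation is a porous medium equation, and the classical $L^1$ argument for that equation \cite{Vaz} gives a comparison lemma valid up to the degenerate boundaries. Uniqueness is then immediate.
\item Each barrier is given by one formula, with no gluing and no iteration.
\item The equation is never differentiated. Away from the wall, derivatives are bounded by rescaled interior estimates, a standard device also used in \cite{WZ}. Near the wall, we compare a translate of the solution in $y$ with a dilate in $\psi$. Comparing a solution with its rescalings is an idea from \cite{BC,CVW}. The point here is to centre the dilation inside the domain, so that no prior information on the wall shear is needed. This replaces the derivative estimates that \cite{DP} quotes from \cite{OS}.
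\end{itemize}

\subsection{Physical interpretation}

We refer to \cite{DP,Ped} for the derivation of \eqref{pr}. Informally, a viscous jet entrains fluid at a rate that grows with its strength, whereas the interior flow supplies fluid at the prescribed rate $(\psi^0)'$. Condition \eqref{global} ensures that the supply is sufficient, and in Theorem \ref{nonexist} it is not. The breakdown occurs at the outer edge of the layer: by Proposition \ref{main}(i), the wall shear stays positive for all data.

\section{The equation and the statements in von Mises variables}\label{sec:vm}

We assume (H1) and (H2) from now on. Set
\[
t=\frac1{\lambda_0}\int_0^y\nu,\qquad \ell(t)=\psi^0(y),\qquad b(t)=\nu(y)^{-2},\qquad z=\ell(t)-\psi,
\]
and let $T$ be the value of $t$ at $y=Y$. Functions of $y$ are also regarded as functions of $t$, and a dot denotes $d/dt$. Note that $\dot\ell=\lambda_0(\psi^0)'/\nu>0$.

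For a classical solution, $(\xi,y)\mapsto(\psi,t)$ is a homeomorphism from $\overline{\Omega_Y}$ onto $\{0\leq\psi<\ell(t),\ 0\leq t\leq T\}$, and a $\Cc^1$ diffeomorphism from $\Omega_Y$ onto
\[
D=\{0<\psi<\ell(t),\ 0<t\leq T\}.
\]
The function $w(\psi,t)=v^2$ satisfies
\begin{equation}\label{chain}
\p_\psi w=2\p_\xi v,\qquad\sqrt w\,\p_\psi^2w=2\p_\xi^2v,\qquad\frac\nu{\lambda_0}\p_tw=2(u\p_\xi v+v\p_yv).
\end{equation}
This leads to the problem
\begin{equation}\label{vm}
\Lc w:=\p_tw-\sqrt w\,\p_\psi^2w=f:=2bz\ \text{ in }D,\qquad w|_{t=0}=w_0,\qquad w|_{\psi=0}=w|_{z=0}=0,
\end{equation}
where $w_0(\psi_0(\xi))=v_0(\xi)^2$. A \emph{solution} of \eqref{vm} is required to be continuous on $\overline D$ and positive in $D$, with $\p_tw$, $\p_\psi w$, $\p^2_\psi w$ continuous in $D$.

By (H2), $w_0$ is Lipschitz, it is $\Cc^1$ on $[0,\ell(0))$ with $w_0'(0)>0$, and $\sqrt{w_0}\,w_0''$ is bounded. Moreover,
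\begin{equation}\label{data}
\sqrt{w_0}\,w_0''+f(\cdot,0)=\Oc(w_0)\ \text{ as }\psi\to0,\qquad\sqrt{w_0}\sim a(0)z\ \text{ as }z\to0.
\end{equation}
Condition \eqref{tail} means that $w_0''$ is bounded near $z=0$.

\begin{defi}
A function is \emph{admissible} on a domain $G$ if it is continuous on $\overline G$ and positive in $G$, and its weak derivatives $\p_t$ and $\p_\psi^2$ are locally bounded in $G$. An \emph{upper barrier} is an admissible function $\overline w$ on $D$ such that
\[
\Lc\overline w\geq f,\qquad\overline w(\cdot,0)\geq w_0,\qquad\sqrt{\overline w}\leq A^+(t)z\ \text{ for }z\leq\delta_1,
\]
for some $\delta_1>0$ and some $A^+\in\Cc^1([0,T])$ with $a<A^+<\bar a$.
\end{defi}

We put $\omega=1$ if \eqref{tail} holds, and $\omega=1/(z+t)$ otherwise. In both cases $\omega$ is nondecreasing in $\psi$ and bounded away from zero, and $z\omega$ is bounded. The letter $C$ denotes constants depending on the data.

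\begin{propo}\label{main}\leavevmode
\begin{enumerate}[(i)]
\item Problem \eqref{vm} has exactly one solution $w$. For some $\delta>0$,
\begin{equation}\label{wall}
C^{-1}\leq\p_\psi w\leq C\quad\text{and}\quad|\p_tw|\leq C\psi\qquad\text{for }\psi\leq\delta.
\end{equation}
\item If an upper barrier exists, then $\sqrt w/z\to a(t)$ as $z\to0$, uniformly in $t$, and in $D$
\begin{equation}\label{bounds}
C^{-1}\psi z^2\leq w\leq C\psi z^2,\qquad|\p_\psi w|\leq Cz\omega,\qquad|\p_tw|\leq C\psi z\omega.
\end{equation}
\end{enumerate}
\end{propo}

The proposition is proved in section \ref{sec:bounds}. We first draw its consequence for \eqref{pr}.

\begin{coro}\label{back}
If an upper barrier exists, then \eqref{pr} has a classical solution in $\Omega_Y$ with properties (a), (b) and (c).
\end{coro}

\begin{proof}
Let $\Xi(\psi,t)=\int_0^\psi w(s,t)^{-1/2}ds$. By \eqref{bounds}, $\Xi$ is continuous and maps $[0,\ell(t))$ increasingly onto $[0,\infty)$. It is $\Cc^1$ in $D$ by dominated convergence, because $|w^{-3/2}\p_tw|\leq C\psi^{-1/2}z^{-2}\omega$. Define $\psi(\xi,y)$ by $\Xi(\psi,t)=\xi$. Then
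\[
v:=\p_\xi\psi=\sqrt w,\qquad u:=-\p_y\psi=-\frac{\nu}{2\lambda_0}\sqrt w\int_0^\psi w^{-3/2}\p_tw\,ds.
\]
The identities \eqref{chain} follow, and with them the first line of \eqref{pr}. Since
\[
\int_0^\psi s^{-1/2}(\ell-s)^{-2}ds\leq C\sqrt\psi/z,
\]
we obtain
\[
|u|\leq C\psi\omega,\qquad|\p_yv|=\frac{|\nu\lambda_0^{-1}\p_tw-u\,\p_\psi w|}{2\sqrt w}\leq C\sqrt\psi\,\omega^2.
\]
In particular $u\to0$ at the wall. The other boundary conditions hold by construction.

The functions $v$, $2\p_\xi v=\p_\psi w$ and $2\p_\xi^2v=\p_tw-f$ are bounded. By the first estimate in \eqref{bounds}, $\xi\to\infty$ if and only if $z\to0$, uniformly in $t$. This gives (c), and shows that $\omega$ is bounded on $\{\xi\leq R\}\cup\{y\geq1/R\}$, which completes (a). Finally (b) follows from \eqref{wall}, as $\psi\leq C\xi$.
\end{proof}

Our main tool is the following lemma, in which both functions may vanish on the boundary.

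\begin{lemma}[Comparison]\label{comp}
Let $G=\{0<t<T',\ \alpha(t)<\psi<\beta(t)\}$, where $\alpha<\beta$ are in $\Cc^1([0,T'])$. Let $w_1,w_2$ be admissible on $G$, with $\Lc w_1\leq\Lc w_2$ and $\Lc w_2\geq0$ almost everywhere. If $w_1\leq w_2$ for $t=0$ and on the two lateral sides, then $w_1\leq w_2$ in $\overline G$.
\end{lemma}

\begin{proof}
We have $2\p_t\sqrt{w_i}-\p_\psi^2w_i=\Lc w_i/\sqrt{w_i}$. Where $w_1>w_2$, the hypotheses give $\Lc w_1/\sqrt{w_1}\leq\Lc w_2/\sqrt{w_2}$. Put $U=(\sqrt{w_1}-\sqrt{w_2})_+$ and $Z=(w_1-w_2)_+$. Kato's inequality $(g_+)''\geq\mathbf 1_{\{g>0\}}g''$ shows that, for almost every $t$,
\[
2\p_tU\leq\p_\psi^2Z\quad\text{as measures on }(\alpha(t),\beta(t)).
\]
Let $d=\min(\psi-\alpha,\beta-\psi)$, and test with $\zeta=\min(1,(d-\eta)_+/\eps)$ for small $\eta,\eps>0$. The positive part of $\p_\psi^2\zeta$ consists of two masses $1/\eps$ located at $d=\eta$. The function $\p_t\zeta$ is supported in $\{d\leq\eta+\eps\}$, and $\int|\p_t\zeta|\,d\psi\leq C$. As $U=0$ at $t=0$, we get for every $t$
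\[
\int U\zeta\,d\psi\leq C\sup_{\{d\leq\eta+\eps\}}U+\frac C\eps\sup_{\{d\leq\eta\}}Z.
\]
Both $U$ and $Z$ are continuous on $\overline G$ and vanish at $d=0$. Letting $\eta\to0$ and then $\eps\to0$ gives $U=0$.
\end{proof}

Besides the weak maximum principle, we use two textbook facts on \emph{uniformly} parabolic equations; see \cite{KS} and \cite[Chapters IV, VII and XII]{Lie}. H\"older norms are parabolic, and $B$ is a rectangle.
\begin{enumerate}
\item[(P1)] Let $W$ be a classical solution of $\p_tW-k\,\p_x^2W=F$ in $B$, with $\Lambda^{-1}\leq k\leq\Lambda$, and let $B'\subset B$ lie at positive distance from the parabolic boundary. For some $\gamma=\gamma(\Lambda)\in(0,1)$, the Krylov--Safonov and Schauder estimates read
\begin{align*}
\|W\|_{\Cc^\gamma(B')}&\leq C(\|W\|_{L^\infty(B)}+\|F\|_{L^\infty(B)}),\\
\|W\|_{\Cc^{2+\gamma}(B')}&\leq C'(\|W\|_{L^\infty(B)}+\|F\|_{\Cc^\gamma(B)}).
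\end{align*}
Here $C$ depends on $\Lambda,B,B'$, and $C'$ depends also on $\|k\|_{\Cc^\gamma(B)}$.
\item[(P2)] Let $k,e,F$ be bounded and Lipschitz, with $\inf k>0$. For Lipschitz data on the parabolic boundary of $B$, the equation $\p_tW=k(x,t,W)\p_x^2W+e(x,t)\p_xW+F(x,t)$ has a solution that is continuous on $\overline B$ and classical off that boundary.
\end{enumerate}
We need (P1) in a scale-invariant form that reaches the initial line.

\begin{lemma}\label{local}
Let $t_1,\rho>0$ and $B=[\psi_1-\rho,\psi_1+\rho]\times[(t_1-\rho)_+,t_1]$. Let $w\in\Cc(B)$ solve $\Lc w=f$ classically for $t>0$, and suppose that on $B$
\[
\Lambda^{-1}\rho^2\leq w\leq\Lambda\rho^2,\qquad|f|\leq\Lambda\rho,\qquad|\nabla f|\leq\Lambda.
\]
Then $|\p_\psi^2w(\psi_1,t_1)|\leq C(\Lambda)(1+M)$, where $M=0$ if $t_1\geq\rho$, and otherwise $M$ is the $L^\infty$ norm of $\p_\psi^2w(\cdot,0)$ on $[\psi_1-\rho,\psi_1+\rho]$.
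\end{lemma}

\begin{proof}
Let $s_1=\min(1,t_1/\rho)$. The function $W(x,s)=\rho^{-2}w(\psi_1+\rho x,(t_1-\rho)_++\rho s)$ solves $\p_sW-\sqrt W\p_x^2W=F$ on $[-1,1]\times(0,s_1]$, with $|F|,|\nabla F|\leq\Lambda$, and $\p_x^2W=\p_\psi^2w$. For any affine $l(x)$, the function $W-l$ solves the same linear equation, with coefficient $\sqrt W$.

Rescale $B_1=\{|x|\leq\sqrt{s_1},\ 0\leq s\leq s_1\}$ parabolically to unit size. The first estimate in (P1) gives an interior H\"older bound on $\sqrt W$, and the second then gives
\[
s_1|\p_x^2W(0,s_1)|\leq C\Big(\sup_{B_1}|W-l|+s_1\Big).
\]
If $s_1=1$, take $l=0$. Otherwise let $l$ be the tangent to $W(\cdot,0)$ at $x=0$, and let $N=2\Lambda+M$. Then $|W-l|\leq Nx^2$ for $s=0$ and for $x=\pm1$. The maximum principle yields $|W-l|\leq Nx^2+(2N\sqrt\Lambda+\Lambda)s$, which is at most $C(1+M)s_1$ on $B_1$.
\end{proof}

\section{Construction of the solution and derivation of the bounds}\label{sec:bounds}

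\subsection{$L^\infty$ bounds}

\subsubsection{Rough barriers and existence}

Uniqueness for \eqref{vm} follows from Lemma \ref{comp}. For $0<\eps<1$, we solve $\Lc w^\eps=f$ in $D$ with initial value $w_0+\eps$ and lateral value $\eps$. To do so, truncate the unknown under the square root to the interval $[\eps,\,1+\max w_0+T\max f]$, and apply (P2) in the variable $x=\psi/\ell(t)$. Since $f\geq0$, the maximum principle keeps the solution in that interval, so the truncation has no effect.

For $\mu>0$ small and $K$ large, independently of $\eps$, we have
\begin{align*}
\Lc(\mu\psi z^2)&=\big(2\mu\dot\ell\psi+\mu^{3/2}\sqrt\psi\,(4z-2\psi)\big)z\leq f,\\
\Lc(\eps+Kz)&=K\dot\ell\geq f,\\
\Lc(\eps+K\sqrt\psi)&\geq\tfrac14K^{3/2}\psi^{-5/4}\geq f,
\end{align*}
and also $\mu\psi z^2\leq w_0\leq K\min(z,\sqrt\psi)$ at $t=0$. Lemma \ref{comp} gives
\begin{equation}\label{rough}
\mu\psi z^2\leq w^\eps\leq\eps+K\min(z,\sqrt\psi).
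\end{equation}
By Lemma \ref{local}, $\p_\psi^2w^\eps$ is bounded uniformly in $\eps$ on each set $\{\psi\geq\delta,\ z\geq\delta\}$, $\delta>0$, down to $t=0$. So are $\p_tw^\eps$, by the equation, and $\p_\psi w^\eps$, by interpolation. Hence a subsequence converges uniformly on these sets. By (P1), the derivatives converge locally uniformly in $D$. The limit $w$ satisfies \eqref{rough} with $\eps=0$, so it is positive in $D$, continuous on $\overline D$, and solves \eqref{vm}. In addition,
\begin{equation}\label{interior}
|\p_tw|+|\p_\psi w|+|\p_\psi^2w|\leq C_\delta\quad\text{on }\{\psi\geq\delta,\ z\geq\delta\}.
\end{equation}

\subsubsection{Behaviour at the outer boundary}\label{ssec:outer}

For a positive function $V$ of the variables $(z,t)$, we have
\begin{equation}\label{residual}
\Lc(V^2)-f=2V\,\Rc(V),\qquad\Rc(V):=V_t+\dot\ell\,V_z-V_z^2-VV_{zz}-\frac{bz}V,
\end{equation}
where $V_t$ is taken at fixed $z$. For a constant $A>0$, the value of $\Rc(Az)$ is
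\[
Q_t(A):=\dot\ell A-A^2-\frac bA=-\frac bA\,P_y(A).
\]
This is negative for $A<a(t)$ and positive for $a(t)<A<\bar a(t)$.

Assume that an upper barrier $\overline w$ exists; we may suppose $\delta_1\leq\ell(0)/2$. Lemma \ref{comp} gives $w\leq\overline w$. Together with \eqref{rough}, this yields a constant $0<A^-<\min a$ such that
\begin{equation}\label{linear}
A^-z\leq\sqrt w\leq A^+(t)z\quad\text{for }z\leq\delta_1.
\end{equation}
Fix $\eps>0$ with $A^-<a-\eps$ and $a+\eps<A^+$. For $0<\theta<1$ and $0<z\leq\delta\leq\delta_1$, set
\[
g^\pm=\big(1-(z/\delta)^\theta\big)(a\pm\eps)+(z/\delta)^\theta A^\pm.
\]
Then $|zg^\pm_z|+|z^2g^\pm_{zz}|\leq C\theta$ and $|g^\pm_t|\leq C$, with $C$ independent of $\theta$ and $\delta$. Therefore
\[
\Rc(g^\pm z)=Q_t(g^\pm)+\Oc(\theta+\delta).
\]
Since $g^+\in[a+\eps,A^+]$ and $g^-\in[A^-,a-\eps]$, the quantity $\pm Q_t(g^\pm)$ has a positive lower bound independent of $\theta$ and $\delta$. So for small $\theta$ and $\delta$, $(g^+z)^2$ is a super-solution and $(g^-z)^2$ a sub-solution in $\{0<z<\delta\}$.

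The inequalities $g^-z\leq\sqrt w\leq g^+z$ are trivial at $z=0$. They hold at $z=\delta$ by \eqref{linear}, and at $t=0$ by \eqref{data} if $\delta$ is small. By Lemma \ref{comp} they hold throughout. As $g^\pm\to a\pm\eps$ uniformly when $z\to0$, and $\eps$ is arbitrary, we conclude that $\sqrt w/z\to a$ uniformly.

\subsection{Lipschitz bounds}

\subsubsection{Near the wall}

No upper barrier is needed here. Fix $0<\delta_0\leq\ell(0)/2$ such that $w_0'>0$ on $[0,\delta_0]$. On the strip $\{\psi\leq\delta_0\}$, the source $f$ is Lipschitz and bounded below by a positive constant.

We first use the corner condition to show that, for small $h>0$,
\begin{equation}\label{start}
|w(\psi,h)-w_0(\psi)|\leq Ch\psi\quad\text{for }\psi\leq\delta_0.
\end{equation}
Let $\phi^\pm=(1\pm Kt)w_0$ for $t\leq1/(2K)$. By \eqref{data},
\[
\Lc\phi^\pm=\pm Kw_0+\Oc(w_0)+(1\pm Kt)^{3/2}f(\psi,0),
\]
with $\Oc(w_0)$ uniform in $K$. For large $K$ we have $(1-Kt)f(\psi,0)\leq f\leq(1+Kt)f(\psi,0)$, and hence $\Lc\phi^-\leq f\leq\Lc\phi^+$. For large $K$ we also have $\phi^-\leq w\leq\phi^+$ at $\psi=\delta_0$, by \eqref{interior}. The three functions agree at $t=0$ and at $\psi=0$. So $\phi^-\leq w\leq\phi^+$ by Lemma \ref{comp}, which proves \eqref{start}.

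The next lemma propagates this information to all $t$.

\begin{lemma}[Dilations]\label{dilation}
Let $0<\delta\leq\delta_0$ and $0\leq c\leq\delta$, and set
\[
S=4w+(c-\psi)\p_\psi w,\qquad\Gamma=([0,\delta]\times\{0\})\cup(\{\delta\}\times[0,T]).
\]
If $S\geq m(\psi+c)$ on $\Gamma$ for some $m>0$, then $|\p_tw|\leq KS$ in $(0,\delta]\times(0,T]$ for some $K$.
\end{lemma}

\begin{proof}
For $0\leq\sigma\leq1$ and a function $g$ on the strip $[0,\delta]\times[0,T]$, define
\[
g^\sigma(\psi,t)=e^{4\sigma}g(\psi_\sigma,t),\qquad\psi_\sigma=c+e^{-\sigma}(\psi-c).
\]
The point $\psi_\sigma$ stays in $[0,\delta]$, and $e^{-\sigma}\psi\leq\psi_\sigma\leq\psi+c$. Direct computation gives $\Lc w^\sigma=f^\sigma$ and
\[
\p_\sigma w^\sigma=S^\sigma,\qquad\p_\sigma f^\sigma=\big(4f-2b(c-\psi)\big)^\sigma\geq3f^\sigma,
\]
the inequality coming from $c-\psi\leq z$. By \eqref{interior}, $S$ is Lipschitz in $\psi$ near $\psi=\delta$, uniformly in $t$, so it has a positive lower bound near that side. Integrating in $\sigma$, we find $m'>0$ such that, for small $\sigma$,
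\begin{equation}\label{gain}
f^\sigma-f\geq m'\sigma\ \text{ in the strip},\qquad w^\sigma-w\geq m'\sigma(\psi+c)\ \text{ on }\Gamma.
\end{equation}
Now let $\tau_hg(\psi,t)=g(\psi,t+h)$, and restrict to $t\leq T-h$. By \eqref{start} and \eqref{interior}, for small $h>0$ and all $\sigma\in[0,1]$,
\begin{equation}\label{loss}
|\tau_hf^\sigma-f^\sigma|\leq Ch\ \text{ in the strip},\qquad|\tau_hw^\sigma-w^\sigma|\leq Ch(\psi+c)\ \text{ on }\Gamma.
\end{equation}
Take $K=C/m'$. By \eqref{gain} and \eqref{loss}, the inequalities
\[
\tau_hw\leq w^{Kh}\qquad\text{and}\qquad w\leq\tau_hw^{Kh}
\]
hold on $\Gamma$, and the same inequalities for $f$ hold in the strip. They are trivial for $w$ at $\psi=0$, where the left-hand sides vanish. Lemma \ref{comp} extends them to the whole strip. Subtracting $w$, dividing by $h$ and letting $h\to0$, we obtain $\p_tw\leq KS$ and $0\leq\p_tw+KS$. The value $t=T$ is reached by continuity.
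\end{proof}

We apply the lemma twice.

\medskip
\noindent\textbf{Centre $c=\delta=\delta_0$.} On the side $\psi=\delta_0$ we have $S=4w$, which is bounded below by \eqref{rough}. At $t=0$, the function $S=4w_0+(\delta_0-\psi)w_0'$ is continuous and positive on $[0,\delta_0]$. Hence $|\p_tw|\leq C(1+|\p_\psi w|)$. The equation and \eqref{rough} then give
\[
|\p_\psi^2w|\leq C\psi^{-1/2}(1+|\p_\psi w|)\quad\text{for }\psi\leq\delta_0.
\]
Since $\psi^{-1/2}$ is integrable, Gronwall's lemma in $\psi$, started at $\delta_0$, bounds $\p_\psi w$. Thus $|\p_\psi^2w|\leq C\psi^{-1/2}$, a bound that also holds at $t=0$ by assumption. Integrating it, we get
\begin{equation}\label{expansion}
\p_\psi w=p(t)+\Oc(\psi^{1/2}),\qquad w=p(t)\psi+\Oc(\psi^{3/2}),
\end{equation}
uniformly in $t$, where $p$ is bounded. By \eqref{rough}, $p\geq\mu\ell(0)^2$.

\medskip
\noindent\textbf{Centre $c=0$.} By \eqref{expansion}, $S=3p(t)\psi+\Oc(\psi^{3/2})$. So $C^{-1}\psi\leq S\leq C\psi$ for $\psi\leq\delta$ if $\delta$ is small, and the lemma gives $|\p_tw|\leq C\psi$. With \eqref{expansion}, this proves \eqref{wall} and completes Proposition \ref{main}(i).

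\subsubsection{Away from the wall}

Assume that an upper barrier exists, and let $\delta\leq\delta_0$ be as in \eqref{wall}. The first estimate in \eqref{bounds} follows from \eqref{rough}, \eqref{linear} and \eqref{wall}. For $\psi\leq\delta$, the other two follow from \eqref{wall}.

Let $(\psi_1,t_1)\in D$ with $\psi_1\geq\delta$, and let $z_1=\ell(t_1)-\psi_1$. We apply Lemma \ref{local} with $\rho=\kappa z_1$. Here $\kappa\in(0,1)$ is fixed, independently of the point, so that $\psi\geq\delta/2$ and $z_1/2\leq z\leq2z_1$ on $B$. The constant $\Lambda$ is then independent of the point too.

If $t_1\geq\rho$, then $M=0$. If $t_1<\rho$, then $M\leq C/z_1\leq 2C/(z_1+t_1)$ because $\sqrt{w_0}\,w_0''$ is bounded, and $M\leq C$ under \eqref{tail}. In all cases,
\[
|\p_\psi^2w|\leq C\omega\quad\text{for }\psi\geq\delta.
\]
The equation now gives $|\p_tw|\leq Cz\omega$. Taylor's formula on $[\psi,\psi+z/2]$, with $0\leq w\leq Cz^2$, gives $|\p_\psi w|\leq Cz\omega$. This ends the proof of Proposition \ref{main}.\qed

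\section{Local existence, global existence and breakdown}

\subsection{Proof of Theorem \ref{exist}}\label{ssec:barrier}

\textbf{Uniqueness.} Let $v$ be a classical solution with $\p_\xi v$ bounded. For each $y$, it is Lipschitz and integrable in $\xi$, so it tends to zero at infinity. By \eqref{chain}, $\p_\psi w$ is bounded, and hence $w\leq Cz$. So $w$ extends continuously to $\overline D$, and it is the solution of \eqref{vm}. It determines $\psi$ through $\xi=\int_0^\psi w^{-1/2}$.

\medskip
\noindent\textbf{The criterion.} An upper barrier gives $Y_*=Y$ by Corollary \ref{back}. Conversely, if a solution in $\Omega_Y$ satisfies (a) and (c), then its transform $w$ is itself an upper barrier, with $A^+=(a+\bar a)/2$. Here we use that $z$ is bounded below on each compact set $\{\xi\leq R\}$.

\medskip
\noindent\textbf{Global existence.} Condition \eqref{global} says that $\sqrt{w_0}\leq A(0)z$ and $a<A<\bar a$. Since $\Rc(Az)=\dot Az+Q_t(A)>0$, the function $(Az)^2$ is an upper barrier.

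\medskip
\noindent\textbf{Local existence.} Fix a constant $A\in(a(0),\bar a(0))$. For some $q>0$ we have $Q_t(A)\geq q$ for small $t$. By \eqref{data}, $\sqrt{w_0}\leq Az+K_0z^2$ for some $K_0>0$. Let $V=Az+K(t)z^2$ with $K>0$. Using $6AKz\leq q+9A^2K^2z^2/q$, we find
\[
\Rc(V)\geq q-6AKz+(\dot K-6K^2)z^2\geq(\dot K-NK^2)z^2,\qquad N=6+9A^2/q.
\]
Take $K=K_0/(1-NK_0t)$, so that the right-hand side vanishes. Then $V^2$ is an upper barrier on a short interval $[0,T_*]$, with $A^+$ a constant slightly larger than $A$. Corollary \ref{back} applies on that interval.\qed

\begin{rmk}
Condition \eqref{tail} cannot simply be dropped from (a). Suppose that $v$ is globally Lipschitz. Then $|u|\leq C\xi$, and the equation gives $|\p_\xi^2v|\leq C(\xi|\p_\xi v|+v+\psi^0-\psi)$. In particular $\p_\xi v\to v_0'$ locally uniformly as $y\to0$, and the inequality passes to $v_0$. But (H2) allows
\[
v_0=e^{-a\xi}\big(1+e^{-a\xi/2}\sin(e^{a\xi/2})\big)\quad\text{for large }\xi,\qquad a=a(0).
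\]
For this profile the right-hand side is $\Oc(\xi e^{-a\xi})$, while $v_0''$ oscillates with amplitude of order $e^{-a\xi/2}$.
\end{rmk}

\subsection{Proof of Theorem \ref{nonexist}}

We construct a travelling sub-solution that catches up with the boundary $z=0$. Let $r=\ell(0)/4$ and $M_0>0$, and set
\[
M(t)=\frac{M_0}{1+3M_0t/r^2},\qquad X(t)=2r+\frac r9\log\Big(1+\frac{3M_0t}{r^2}\Big),
\]
so that $\dot M=-3M^2/r^2$ and $\dot X=M/(3r)$. On the set $\{|\psi-X(t)|<r\}$, define
\[
\underline w=M^2H^{3/2},\qquad H=1-x^2,\qquad x=\frac{\psi-X(t)}r.
\]
We have $\p_x^2H^{3/2}=3H^{-1/2}(1-2H)$. Since $0<H\leq1$ and $|x|<1$,
\[
\Lc\underline w=\frac{M^3H^{1/4}}{r^2}\Big(-6H^{5/4}+xH^{1/4}-3+6H\Big)\leq\frac{M^3H^{1/4}}{r^2}\big(6H(1-H)-2\big)<0.
\]
Choose $M_0$ so large that $X(T)+r>\ell(T)$. As $X(0)+r<\ell(0)$, there is a first $t_1\in(0,T)$ with $X(t_1)+r=\ell(t_1)$.

Now take $w_0$ smooth and positive on $(0,\ell(0))$, such that
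\begin{itemize}
\item near $\psi=0$, it is the transform of the profile $\xi-\psi^0(0)\xi^2/(2\nu(0)^2)$;
\item on $[r,3r]$, it is at least $M_0^2$;
\item near $z=0$, it equals $a(0)^2z^2$.
\end{itemize}
Let $\psi_0$ be the inverse of $\psi\mapsto\int_0^\psi w_0^{-1/2}$, and let $v_0=\psi_0'$. This function is smooth. It equals the above polynomial near $0$, and a multiple of $e^{-a(0)\xi}$ near infinity. It satisfies (H2) and \eqref{tail}.

Suppose that \eqref{pr} has a classical solution in $\Omega_Y$ with this datum. Its transform $w$ solves $\Lc w=f\geq0$ in $D$, and it is continuous and positive on $\{0<\psi<\ell(t),\ 0\leq t\leq T\}$. For each $T'<t_1$, the set $\{|\psi-X(t)|\leq r,\ 0\leq t\leq T'\}$ lies in that region, and Lemma \ref{comp} gives $\underline w\leq w$ on it. Letting $T'\to t_1$, we obtain
\[
w(\psi,t_1)\geq M(t_1)^2(z/r)^{3/2}\quad\text{for }0<z\leq r.
\]
Hence $\xi=\int_0^\psi w(s,t_1)^{-1/2}ds$ stays bounded as $\psi\to\ell(t_1)$. This is impossible, since $\xi$ ranges over all of $(0,\infty)$.\qed

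\begin{rmk}
The failure of \cite[Theorem 1.1]{DP} can also be checked without any comparison argument. Suppose that $w$ solves \eqref{vm}, with $w=\Oc(z^2)$ and with the derivative bounds asserted in \cite[Proposition 2.1]{DP}. Let $J=\int_0^\ell\psi^3\sqrt w\,d\psi$. Multiply $2\p_t\sqrt w\geq\p_\psi^2w$ by $\psi^3$ and integrate by parts; all boundary terms vanish. With the Cauchy--Schwarz inequality,
\[
\dot J\geq3\int_0^\ell\psi w\,d\psi\geq\frac{18J^2}{\ell^6},\qquad\text{so that}\qquad18\,J(0)\int_0^T\ell^{-6}dt<1.
\]
For $\lambda_0=\nu=Y=1$ and $\psi^0=1+3y$, this excludes every datum with $J(0)=\int_0^\infty\psi_0^3v_0^2\,d\xi\geq1$, whereas (H2) places no bound on that integral.
\end{rmk}

\end{document}
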